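\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ER}{E_{\mathbb{R}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ev}[1]{\langle #1\rangle_N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ber}{Ber}

\title{Non-Perturbative Duality of Orthogonal and Symplectic\\ Random Tensor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For random tensor models, the relation $O(-N)\simeq Sp(N)$ is known as an identity of formal power series. We prove it for the integrals themselves, at every positive value of the coupling. For tensors of any order $D$, and any polynomial interaction which is stable in the models being compared, the perturbative series is Borel summable at every complex value of one chosen dimension. The sum is an entire function of this dimension, and its values at $N$, $-N$ and $m-2n$ are the $O(N)$, $Sp(N)$ and $OSp(m|2n)$ integrals. All $D$ dimensions can be continued at once if a power of the quadratic invariant dominates the interaction. For real quartic couplings this condition is necessary up to a constant factor, if all the integrals are to converge. For matrices, uniform stability is enough.
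\end{abstract}

\tableofcontents

\section{Introduction and Conclusion}

A duality between two models is most useful when it relates their exact observables. The duality $O(-N)\simeq Sp(N)$ has mostly been established through Feynman graphs and representation theory, for gauge theories \cite{Mk}, for group invariants \cite{CK} and for matrix ensembles \cite{MW}. It is natural in superspace, where an anticommuting direction counts as minus one dimension, and supermatrix models were compared with ordinary ones along these lines in \cite{Yost}. Deligne categories give an algebraic meaning to non-integer $N$ \cite{BR}.

Gurau and Keppler \cite{GK} established the duality for random tensors with quartic interactions. Keppler and Muller \cite{KM} extended it to all polynomial interactions, and Keppler, Krajewski, Muller and Tanasa \cite{KKMT} to tensors with symmetries. All three results concern formal power series, and there are two obstacles to going further. First, the quadratic form of a bosonic symplectic model is indefinite on real tensors, so the contour has to be changed. Second, the substitution $N\to-N$ is defined for a polynomial, but not for an integral known only at positive integers $N$. In the quartic vector model the intermediate field makes $N$ a parameter, and the partition function is Borel summable and entire in $N$ \cite{BGKL}. The Borel summability theorems for tensors \cite{Gu,DGR,LR} deal with positive integer dimensions.

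\paragraph{Main result.}
We consider tensors of order $D\ge2$ without permutation symmetry. The index of color $c$ belongs to a superspace $H_c=\CC^{m_c|2n_c}$, with symmetry $OSp(m_c|2n_c)$ and superdimension
\[
N_c=m_c-2n_c\;.
\]
Thus $N_c=N$ for $O(N)$ and $N_c=-N$ for $Sp(N)$. We write $H=(H_1,\dots,H_D)$ and denote by $Q$ the quadratic invariant. The commuting components $x$ of the tensor are integrated over the contour $\ER$ on which $Q(x)=|x|^2$ (see Sec.~\ref{sec:models}).

\begin{definition}\label{def:intro}
An \emph{interaction} is a sum $V=V_1+\dots+V_k$ with $k\ge2$, where $V_j$ is a complex linear combination of trace invariants of degree $2j$, connected or not. For an invariant $P$ and $\lambda>0$ we set:
\[
Z^H_P(\lambda)=\int[dT]\;P(T)\;e^{-\frac12Q(T)-\lambda V(T)}\;.
\]
The interaction is called:
\begin{itemize}
\item \emph{stable on $H$} if $\re V_k(x)>0$ for all nonzero $x\in\ER$;
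\item \emph{uniformly stable} if $\re V_k(x)\ge\delta|x|^{2k}$ on $\ER$ for all $H$, with one $\delta>0$;
\item \emph{dominated} if $V_k=v_0Q^k+\sum_{B\ne Q^k}v_BB$ with $\re v_0>\sum_{B\neq Q^k}|v_B|$, where $B$ runs over the trace invariants of degree $2k$.
\end{itemize}
\end{definition}

No condition is put on $V_1,\dots,V_{k-1}$. Every interaction is stable on a fermionic model, since then $\ER=\{0\}$. The partition function is $Z=Z_1$ and the two point function is $G_2=Z_Q/Z_1$. The perturbative series of $Z_P^H$ is:
\begin{equation}\label{eq:series}
\sum_{n\ge0}\frac{(-\lambda)^n}{n!}\,\ev{PV^n}\;,
\end{equation}
where the Gaussian expectation $\ev{\,\cdot\,}$ is a polynomial in $N=(N_1,\dots,N_D)$. The series is therefore defined for all $N\in\CC^D$. When it has a Borel sum in the sense of Def.~\ref{def:borel}, we denote this sum by $Z_P(N,\lambda)$.

\begin{theorem}\label{thm:main}
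Let $V$ be an interaction and $P$ an invariant. The following holds for every $\lambda>0$.
\begin{enumerate}
\item[(i)] If $V$ is stable on $H$, the Borel sum exists at $N=(m_c-2n_c)_c$ and:
\begin{equation}\label{eq:main}
Z^H_P(\lambda)=Z_P(m_1-2n_1,\dots,m_D-2n_D,\lambda)\;.
\end{equation}
\item[(ii)] Fix a color $c$ and the spaces of all the other colors. If $V$ is stable for every choice of $H_c$, then $Z_P(N,\lambda)$ exists for all $N_c\in\CC$ and is entire in $N_c$.
\item[(iii)] Suppose that $V$ is dominated, or that $D=2$ and $V$ is uniformly stable. Then $Z_P(N,\lambda)$ exists for all $N\in\CC^D$, is entire in $N$, and satisfies \eqref{eq:main} for every $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{prop:integral}. For (ii), combine Propositions~\ref{prop:sum} and~\ref{prop:onecolor}. For (iii), combine (i) and Proposition~\ref{prop:sum} with Proposition~\ref{prop:dominated} or Proposition~\ref{prop:matrix}.
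\end{proof}

Replacing $O(N)$ by $Sp(N)$ in the color $c$ thus means evaluating one entire function at $N_c=-N$ instead of $N_c=N$. This function involves no choice: the orthogonal models determine the polynomials in \eqref{eq:series}, and these determine the Borel sum. The free energy $\ln Z$ and the expectations $Z_P/Z$, among them $G_2$, inherit the duality wherever $Z\ne0$. As $Z=1$ at $N_c=0$, the expectations are meromorphic in the continued dimensions. Expanding in $\lambda$ returns the perturbative dualities of \cite{GK,KM}, because the coefficients are polynomials in the couplings and the dominated interactions form a nonempty open set.

Part (i) is the standard rotation of contours, carried out in superspace. The substance of the theorem lies in (ii) and (iii), where the tensor integral is no longer available. There we expand around $e^{-Q/2-\lambda\kappa Q^k}$ instead of the Gaussian weight. This device goes back to Shaverdyan and Ushveridze \cite{SU}, see also \cite{IS}, and the separation of the radial variable on which it rests is used for tensors in \cite{Smith}. Our contribution is a set of bounds which make the expansion converge at complex $N$.

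\paragraph{Conclusion and Outlook.}
A few comments on the scope of the theorem are in order:
\begin{itemize}
\item The hypothesis of (ii) only asks that the models being compared are stable. It covers the usual quartic $O(N)$ models with positive pillow couplings and no double trace term (Remark~\ref{rem:pillow}).
\item For $D=2$, part (iii) covers the whole interior of the set of interactions stable on every $H$. Stability of the orthogonal models alone would not be enough (Remark~\ref{rem:matrix}).
\item For real quartic couplings, convergence of all the orthogonal and symplectic integrals forces $v_0\ge c_D\sum|v_B|$ with $c_D>0$ (Appendix~\ref{ap:quartic}). We have not proved that uniform stability suffices in (iii) when $D\ge3$, and leave this open.
\item The orthosymplectic models suggested in \cite{GK} are included. Tensors with symmetries are covered only when the leading term of the interaction is a power of $Q$ (Remark~\ref{rem:sym}).
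\item Our bounds are uniform on compact sets of $N$ and say nothing about the large $N$ limit.
\end{itemize}

\paragraph{Outline of the paper.}
Sec.~\ref{sec:def} sets up the models and reduces the theorem to a bound on Gaussian moments. Sec.~\ref{sec:matrix} proves this bound for matrices and Sec.~\ref{sec:tensor} for tensors. Appendix~\ref{ap:borel} contains the two summation arguments, and Appendix~\ref{ap:quartic} shows that a double trace term cannot be avoided in (iii).

\section{Definitions}\label{sec:def}

We first describe the models, then their Gaussian expectations, and finally the summation procedure. The letter $C$ denotes positive constants which may change from one occurrence to the next.

\subsection{The Orthosymplectic Tensor Models}\label{sec:models}

\paragraph{Vector spaces.}
All tensor products are products of super vector spaces, so exchanging two odd factors produces a sign. In its standard basis $H_c$ carries the graded symmetric form $g^c=\delta\oplus\omega$, with $\omega$ the standard symplectic matrix. The inverse form $\check g^c\in H_c\otimes H_c$ is defined by $(g^c\otimes1)(v\otimes\check g^c)=v$. It satisfies $g^c(\check g^c)=m_c-2n_c$.

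Let $\cP_p$ be the set of pairings of $\{1,\dots,2p\}$. For $\pi\in\cP_p$, placing one form or one inverse form on each pair gives $g^c_\pi:H_c^{\otimes2p}\to\CC$ and $\check g^c_\pi\in H_c^{\otimes2p}$. The forms are even and graded symmetric, so neither the order nor the orientation of the pairs matters. If $F(\pi,\tau)$ is the number of cycles of $\pi\cup\tau$, then:
\begin{equation}\label{eq:loop}
g^c_\pi(\check g^c_\tau)=N_c^{F(\pi,\tau)}\;.
\end{equation}
Indeed, along a cycle the forms cancel against their inverses until only $g^c(\check g^c)$ remains.

\paragraph{Tensors and invariants.}
Let $E=H_1\otimes\dots\otimes H_D=E_0\oplus E_1$, with product form $g$ and product basis $e_a$. The tensor is $T=\sum_aT^ae_a$, where the variable $T^a$ has the parity of $e_a$. We write $T=x+\xi$, with $x\in E_0$ collecting the commuting components and $\xi$ the anticommuting ones.

A \emph{colored graph} with $2p$ vertices is a tuple $B=(\pi_1,\dots,\pi_D)\in\cP_p^D$, taken up to relabeling of the vertices. Using $E^{\otimes2p}\cong\bigotimes_cH_c^{\otimes2p}$, its trace invariant is:
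\[
B(T)=\big(g^1_{\pi_1}\otimes\dots\otimes g^D_{\pi_D}\big)\big(T^{\otimes2p}\big)\;.
\]
We denote by $\cI_p$ the complex vector space with these graphs as a basis. Disjoint union makes $\cI=\bigoplus_p\cI_p$ a polynomial algebra on the connected graphs, and $P\mapsto P(T)$ is multiplicative. An \emph{invariant} is an element of $\cI$, hence is specified independently of $H$. The graph with two vertices is $Q$, and $Q(T)=g(T,T)$. When each $H_c$ is purely even or purely odd, these are the invariants of \cite{GK,KM} with the same sign prescription, up to a rescaling $T\to\imath T$ for some choices of parities.

\paragraph{The contour.}
We have $g(e_a,e_b)=\pm\delta_{b\bar a}$ for an involution $a\mapsto\bar a$ acting color by color. Let $(\cdot|\cdot)$ be the Hermitian product, antilinear in its first argument, for which the $e_a$ are orthonormal, and let $|\cdot|$ be its norm. As $g$ is symmetric on $E_0$, the formula $g(x,y)=(Jx|y)$ defines an antiunitary involution $J$ of $E_0$. We set:
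\begin{equation}\label{eq:contour}
\ER=\{x\in E_0\;:\;Jx=x\}=\{x\in E_0\;:\;Q(x)=|x|^2\}\;.
\end{equation}
The two sets agree because $|Jx-x|^2=2|x|^2-2\re Q(x)$. Thus $\ER$ is a real form of $E_0$. It consists of the real tensors in the orthogonal models, and of quaternionic matrices in the $Sp\otimes Sp$ matrix model. The measure $[dT]$ is the Lebesgue measure on $\ER$ times the Berezin integral over $\xi$, normalized by $\int[dT]\,e^{-Q/2}=1$.

\begin{lem}\label{lem:CS}
A graph $B$ with $2p$ vertices satisfies $|B(x)|\le|x|^{2p}$ for all $x\in E_0$.
\end{lem}

\begin{proof}
$B(x)$ is a signed sum of products of components, with one summation index per edge. Taking absolute values gives a complete contraction of $2p$ arrays of Euclidean norm $|x|$, none of which is contracted with itself. By the Cauchy--Schwarz inequality, contracting two arrays along all their common indices gives an array whose norm is at most the product of their norms. The claim follows by iteration.
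\end{proof}

\subsection{Gaussian Expectations}

For $N\in\CC^D$ we put $M=\prod_cN_c$ and define a linear form on $\cI$ by:
\begin{equation}\label{eq:wick}
\ev B=\sum_{\tau\in\cP_p}\;\prod_{c=1}^DN_c^{F(\pi_c,\tau)}\;.
\end{equation}
We abbreviate $[L]_p=L(L+2)\cdots(L+2p-2)$. For a positive integer $L$:
\begin{equation}\label{eq:poch}
[L]_p\le2^pp!\binom{p+L-1}{L-1}\le2^pp!\,(p+1)^L\;.
\end{equation}

\begin{lem}\label{lem:wick}
Let $P\in\cI_p$ and let $B$ be a graph with $2p$ vertices.
\begin{enumerate}
\item[(a)] If $N_c=m_c-2n_c$ for all $c$, then $\int[dT]\,e^{-Q(T)/2}P(T)=\ev P$.
\item[(b)] $\ev{QP}=(M+2p)\ev P$, and $\sum_\tau L^{F(\pi,\tau)}=[L]_p$ for every $\pi\in\cP_p$.
\item[(c)] If $|N_c|\le R$ for all $c$, then $|\ev B|\le[R^D]_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Wick's theorem the Gaussian average of $T^{\otimes2p}$ is $\sum_\tau\bigotimes_c\check g^c_\tau$. Now apply \eqref{eq:loop} in each color. For spaces of pure parity this is the formula of \cite{KM}.

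(b) If the two vertices of $Q$ are paired with each other, they add one cycle of each color. Otherwise they are inserted, in one of two ways, into one of the $p$ pairs of a pairing of the remaining vertices, and no cycle is added. This proves the first identity. The same recursion with a single color proves the second.

(c) The inequality between the geometric and arithmetic means gives $\prod_cR^{F(\pi_c,\tau)}\le\frac1D\sum_c(R^D)^{F(\pi_c,\tau)}$. Sum over $\tau$ and use (b).
\end{proof}

\subsection{Borel Sums}

Let $S$ be the sector $|\arg\lambda|<k\pi/2$ of the Riemann surface of the logarithm.

\begin{definition}[Borel Sum]\label{def:borel}
A holomorphic function $f$ on $S$ is the \emph{Borel sum} of $\sum_na_n\lambda^n$ if $f^{(n)}(\lambda)\to n!\,a_n$ as $\lambda\downarrow0$, and if for all $\theta_0<k\pi/2$ and $\Lambda>0$ there is a $C$ such that:
\begin{equation}\label{eq:gevrey}
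|f^{(n)}(\lambda)|\le C^{n+1}(n!)^k\qquad\text{for }n\ge0,\quad0<|\lambda|\le\Lambda,\quad|\arg\lambda|\le\theta_0\;.
\end{equation}
\end{definition}

The Taylor remainder of order $n$ is then at most $C^{n+1}(n!)^{k-1}|\lambda|^n$. By Watson's theorem \cite{Balser}, on a sector of opening larger than $(k-1)\pi$ at most one holomorphic function obeys such remainder bounds for a given series. It is recovered from the series by the Borel--Le Roy transform of order $k-1$ and analytic continuation. For $k=2$ this is ordinary Borel summation.

\begin{prop}\label{prop:integral}
If $V$ is stable on $H$, then $Z^H_P(\lambda)$ converges for $\lambda>0$ and extends to the Borel sum of \eqref{eq:series} at $N=(m_c-2n_c)_c$.
\end{prop}

At complex $N$, the following bound takes the place of stability.

\begin{definition}[Controlled Set]\label{def:control}
Given $\kappa>0$, put $W_k=V_k-\kappa Q^k$ and $W_j=V_j$ for $j<k$. For $\nu\in\mathbb N^k$ put $W^\nu=\prod_jW_j^{\nu_j}$ and $p=p(\nu)=\sum_jj\nu_j$. A compact set $\cN\subset\CC^D$ is \emph{controlled} if there are positive numbers $\kappa,\rho_1,\dots,\rho_k$ with $\rho_k<\kappa$ such that, for each homogeneous $P\in\cI$ and some $C$ depending on $P$:
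\begin{equation}\label{eq:control}
|\ev{PW^\nu}|\le C(p+1)^C\;2^pp!\;\rho^\nu\qquad\text{for all }N\in\cN,\ \nu\in\mathbb N^k\;.
\end{equation}
\end{definition}

\begin{prop}\label{prop:sum}
Let $\cN$ be controlled and $P\in\cI_{p_0}$. Then \eqref{eq:series} has a Borel sum for every $N\in\cN$. For $\lambda>0$ it is given by:
\begin{equation}\label{eq:sum}
\begin{split}
Z_P(N,\lambda)&=\sum_{\nu}\frac{(-\lambda)^{|\nu|}}{\nu!}\,\ev{PW^\nu}\;\gamma\big(\tfrac M2+p_0+p,\lambda\big)\;,\\
\gamma(a,\lambda)&=\frac1{\Gamma(a)}\int_0^\infty ds\;s^{a-1}e^{-s-\lambda\kappa(2s)^k}\;,
\end{split}
\end{equation}
where $\gamma$ is continued to an entire function of $a$. Each term is entire in $N$, and the series converges uniformly on $\cN$.
\end{prop}

Both propositions are proved in Appendix~\ref{ap:borel}. By linearity in $P$, parts (ii) and (iii) of Theorem~\ref{thm:main} follow once arbitrarily large discs, respectively polydiscs, are shown to be controlled.

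\section{Matrix Models}\label{sec:matrix}

Let $D=2$. The connected graphs are the cycles $t_j$ with $2j$ vertices, and $t_1=Q$. We identify $\cI$ with the algebra of symmetric functions by sending $t_j$ to the $j$-th power sum. The two dimensions $N_1,N_2$ will enter as two vectors of one Hilbert space. This point of view comes from the theory of $z$-measures \cite{BO,Strahov,Ol}, which continue the Laguerre ensembles in both dimensions and are positive for special values of the parameters. We need a bound valid for all complex values.

\subsection{The Values of the Invariants}

The \emph{Thoma simplex} $\Omega$ is the set of pairs $w=(\alpha,\beta)$ of nonincreasing nonnegative sequences with $\sum_i\alpha_i+\sum_i\beta_i\le1$, with the topology of pointwise convergence. An invariant defines a function on $\Omega$ through:
\[
t_1(w)=1\;,\qquad t_j(w)=\sum_i\alpha_i^j+\big(-\tfrac12\big)^{j-1}\sum_i\beta_i^j\quad(j\ge2)\;.
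\]
These functions are continuous, since $\alpha_i,\beta_i\le1/i$. Let $\mathcal Z_\mu\in\cI_{|\mu|}$ be the zonal polynomials. We use the following theorem of Kerov, Okounkov and Olshanski.

\begin{theorem}[{\cite[Theorem B, with $\theta=1/2$]{KOO}}]\label{thm:KOO}
Let $\varphi$ be a linear form on $\cI$ with $\varphi(1)=1$, $\varphi(QP)=\varphi(P)$ for all $P$, and $\varphi(\mathcal Z_\mu)\ge0$ for all partitions $\mu$. Then $\varphi$ is the integral against a probability measure on $\Omega$.
\end{theorem}

\begin{lem}\label{lem:thoma}
If $V$ is uniformly stable with constant $\delta$, then $\re V_k\ge\delta$ on $\Omega$.
\end{lem}

\begin{proof}
Suppose first that $w$ has finitely many nonzero coordinates, with sum $1$. Let $H_1=H_2$ be the orthogonal sum of one copy of $\CC^{1|0}$ for each nonzero $\alpha_i$ and one copy of $\CC^{0|2}$ for each nonzero $\beta_i$. Call their inverse forms $\check g_i$ and $\check g_i'$, and put:
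\begin{equation}\label{eq:svd}
x=\sum_i\sqrt{\alpha_i}\;\check g_i+\imath\sum_i\sqrt{\beta_i/2}\;\check g'_i\ \in E_0\;.
\end{equation}
A connected invariant is additive over the blocks, and \eqref{eq:loop} gives $t_j(\check g_i)=1$ and $t_j(\check g_i')=-2$. Hence $t_j(x)=t_j(w)$ for all $j$. In particular $Q(x)=1=|x|^2$, so $x\in\ER$ and $\re V_k(w)\ge\delta$.

Such points are dense in $\Omega$: truncate both sequences and spread the missing mass over many small $\alpha$'s. The lemma follows by continuity.
\end{proof}

\subsection{The Moment Bound}

Let $L^2(\cP_p)$ refer to the uniform probability measure. To a graph $B=(\pi_1,\pi_2)$ we associate the operator $\sK_B$ on $L^2(\cP_p)$ given by:
\[
(u|\sK_Bv)=\frac1{(2p)!}\sum_{\sigma\in\mathfrak S_{2p}}\overline{u(\sigma\pi_1)}\;v(\sigma\pi_2)\;,
\]
and we extend $P\mapsto\sK_P$ linearly to $\cI_p$. We have $\sK_{Q^p}=1$, and $\|\sK_B\|\le1$ by the Cauchy--Schwarz inequality.

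\begin{lem}\label{lem:K}
Let $P\in\cI_p$ and $P'\in\cI_{p'}$.
\begin{enumerate}
\item[(a)] $\|\sK_{PP'}\|\le\|\sK_P\|\,\|\sK_{P'}\|$. If $\sK_P$ and $\sK_{P'}$ are positive semidefinite, so is $\sK_{PP'}$.
\item[(b)] $\sK_{\mathcal Z_\mu}$ is positive semidefinite.
\item[(c)] If $|N_1|,|N_2|\le R$, then $|\ev P|\le\|\sK_P\|\,[R^2]_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $u\in L^2(\cP_{p+p'})$ and $\sigma\in\mathfrak S_{2p+2p'}$, define $u_\sigma(\pi,\pi')=u(\sigma(\pi\sqcup\pi'))$ on $\cP_p\times\cP_{p'}$. The average of $\|u_\sigma\|^2$ over $\sigma$ is $\|u\|^2$. In the definition of $\sK_{PP'}$, multiply $\sigma$ on the right by an element of $\mathfrak S_{2p}\times\mathfrak S_{2p'}$ and average over that element. This gives:
\[
(u|\sK_{PP'}v)=\frac1{(2p+2p')!}\sum_\sigma\big(u_\sigma\big|(\sK_P\otimes\sK_{P'})v_\sigma\big)\;,
\]
which implies both claims.

(b) Let $a(\pi,\tau)$ be an $\mathfrak S_{2p}$-invariant kernel. Fix $\pi$, and let $P_a$ be the sum over $\tau$ of the graphs $(\pi,\tau)$ with coefficients $a(\pi,\tau)$. The definition gives $(\sK_{P_a}v)(\pi')=\sum_\tau a(\pi',\tau)v(\tau)$. The zonal polynomial $\mathcal Z_\mu$ is $P_a$ for $a$ the spherical function of index $\mu$ of the Gelfand pair formed by $\mathfrak S_{2p}$ and the stabilizer of a pairing \cite[Sec.~VII.2]{Mac}. This kernel is a positive multiple of the orthogonal projector onto an irreducible component of $L^2(\cP_p)$.

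(c) Fix $\tau_0\in\cP_p$ and put $u_c(\pi)=N_c^{F(\pi,\tau_0)}$. Writing $\tau=\sigma^{-1}\tau_0$ in \eqref{eq:wick} gives $\ev P=|\cP_p|\,(\bar u_1|\sK_Pu_2)$. By Lemma~\ref{lem:wick}(b), $|\cP_p|\,\|u_c\|^2=[\,|N_c|^2]_p\le[R^2]_p$.
\end{proof}

The norm of $\sK_{W_k}$ may exceed the supremum of $|W_k|$ on $\Omega$. We therefore estimate a high power of $W_k$, and only afterwards choose $\kappa$.

\begin{prop}\label{prop:matrix}
If $D=2$ and $V$ is uniformly stable, every compact subset of $\CC^2$ is controlled.
\end{prop}

\begin{proof}
Put $A_r=\sK_{Q^{k(r-1)}V_k}$, an operator on $L^2(\cP_{kr})$. We claim that for some $r\ge1$:
\begin{equation}\label{eq:accretive}
\re(u|A_ru)\ge\delta/2\qquad\text{for all unit vectors }u\;.
\end{equation}
Otherwise choose for every $r$ a unit vector $u_r$ violating this inequality, and set:
\[
\varphi_r(P)=(u_r|\sK_{Q^{kr-p}P}\,u_r)\;,\qquad P\in\cI_p,\quad p\le kr\;.
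\]
As $|\varphi_r(B)|\le1$ for every graph, a diagonal subsequence converges to a linear form $\varphi$ on $\cI$. It satisfies $\varphi(1)=1$ and $\varphi(QP)=\varphi(P)$ by construction, and $\varphi(\mathcal Z_\mu)\ge0$ by Lemma~\ref{lem:K}(a) and (b). Theorem~\ref{thm:KOO} and Lemma~\ref{lem:thoma} give $\re\varphi(V_k)\ge\delta$. This contradicts $\re\varphi_r(V_k)<\delta/2$.

Fix $r$ as in \eqref{eq:accretive}. As $\varepsilon\downarrow0$:
\[
\big\|\sK_{(Q^k-\varepsilon V_k)^r}\big\|=\|1-r\varepsilon A_r\|+O(\varepsilon^2)\le1-\tfrac12r\varepsilon\delta+O(\varepsilon^2)\;.
\]
Choose $\varepsilon$ such that the norm on the left is less than $1$, and put $\kappa=1/\varepsilon$. Then $\|\sK_{W_k^r}\|\le\rho_k^r$ for some $0<\rho_k<\kappa$. For $j<k$ take $\rho_j>\|\sK_{W_j}\|$. Grouping the factors $W_k$ in blocks of $r$ and using Lemma~\ref{lem:K}(a), we get $\|\sK_{PW^\nu}\|\le C\rho^\nu$. Lemma~\ref{lem:K}(c) and \eqref{eq:poch}, with $R$ a large integer, now give \eqref{eq:control}.
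\end{proof}

\begin{remark}[Sharpness]\label{rem:matrix}
By Lemma~\ref{lem:CS}, the uniformly stable interactions form an open set. Conversely, if $V-\delta Q^k$ is stable on every $H$ for some $\delta>0$, then $V$ is uniformly stable. So this set is the interior of the set of interactions stable on every $H$.

By the singular value decomposition of real and quaternionic matrices, every unit vector of $\ER$ can be brought to the form \eqref{eq:svd}, padded with zeros. Hence $t_2$ takes values in $[-\frac12,1]$ on unit vectors, and both ends are attained. The quartic interaction $v_0Q^2+v\,t_2$ is thus uniformly stable exactly when:
\[
\re(v_0+v)>0\qquad\text{and}\qquad\re(v_0-v/2)>0\;.
\]
The interaction $V=t_2$ is stable in all orthogonal models. For $H_1=H_2=\CC^{0|2}$, however, it equals $-Q^2/2$, and the series of $Z$ is $\sum_n(2\lambda)^n(2n+1)!/n!$. Its Borel transform $(1-8t)^{-3/2}$ is singular on the positive axis, so there is no Borel sum at $N=(-2,-2)$.
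\end{remark}

\section{Tensor Models}\label{sec:tensor}

We now let $D\ge2$ be arbitrary. We first continue one dimension assuming only stability, and then all the dimensions together.

\subsection{Continuation in One Color}

By symmetry we may take $c=1$. Let $H'=H_2\otimes\dots\otimes H_D=H_0'\oplus H_1'$, with its product form and product basis. Invariants depend on $T$ only through its Gram matrix in the color $1$, which has a Wishart distribution with $N_1$ degrees of freedom. The continuation of this distribution in $N_1$ is the theory of Riesz distributions \cite{FK}, whose super version is closely tied to superbosonization \cite{LSZ,AS}. We borrow this idea and derive the formula we need directly.

\begin{prop}\label{prop:onecolor}
Fix $H_2,\dots,H_D$. Suppose that $V$ is stable for $H_1=\CC^{m|m}$, for one even $m\ge\dim H'$. Then $\{|N_1|\le R\}\times\{(N_2,\dots,N_D)\}$ is controlled for every $R$.
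\end{prop}

\begin{proof}
We write $z=N_1$.

\smallskip\noindent\textbf{First--} we pass to the Gram matrix. Let $X(T)$ be the graded symmetric element of $H'\otimes H'$ obtained from $T\otimes T$ by contracting the indices of color $1$. Performing first all the contractions of color $1$ in a graph, we can write:
\[
P(T)=\hat P(X(T))\;,\qquad P\in\cI_p\;,
\]
with $\hat P$ a homogeneous polynomial of degree $p$ which does not depend on $H_1$. We do this for the connected graphs and extend $P\mapsto\hat P$ to an algebra homomorphism.

Let $A$ be the generic even supermatrix on $H'$ which is self-adjoint for the bilinear form. Its diagonal blocks $A_0,A_1$ have commuting entries, and its off-diagonal blocks $A_{01},A_{10}$ have anticommuting ones. It is the variable dual to $X$ under:
\[
A\cdot X(T)=\tfrac12\,g\big(T,(1\otimes A)T\big)\;.
\]
A linear form $L$ on polynomials in $X$ is determined by the formal series $L[e^{A\cdot X}]$. For $z\in\CC$ define $L_z$ by:
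\[
L_z[e^{A\cdot X}]=\Ber(1-A)^{-z/2}\;.
\]
If $z$ is a positive integer and $H_1=\CC^{z|0}$, the tensor consists of $z$ independent Gaussian vectors of $H'$, each contributing $\Ber(1-A)^{-1/2}$. Lemma~\ref{lem:wick}(a) then gives:
\begin{equation}\label{eq:Lz}
\ev P=L_z[\hat P]\;.
\end{equation}
Both sides are polynomials in $z$, so \eqref{eq:Lz} holds for all $z\in\CC$.

\smallskip\noindent\textbf{Second--} we separate the two diagonal blocks. With $\Delta_i=\det(1-A_i)$:
\[
\Ber(1-A)=\Delta_0\,\Delta_1^{-1}\,(1+Y)\;,\qquad1+Y=\det\big(1-(1-A_0)^{-1}A_{01}(1-A_1)^{-1}A_{10}\big)\;.
\]
Since $Y$ is nilpotent, $(1+Y)^{-z/2}$ is a polynomial in $z$, in the odd entries of $A$ and in the entries of the $(1-A_i)^{-1}$. For every large enough integer $r$, the expression $\Theta_z(A)=(\Delta_0\Delta_1)^r(1+Y)^{-z/2}$ is therefore a polynomial in $z$ and $A$, and:
\begin{equation}\label{eq:ber}
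\Ber(1-A)^{-z/2}=\Theta_z(A)\;\Delta_0^{-r-z/2}\;\Delta_1^{-r+z/2}\;.
\end{equation}
We fix such an $r$ with $2r>m+R+1$.

\smallskip\noindent\textbf{Third--} we write the last two factors as an ordinary integral. From now on $H_1=\CC^{m|m}$ and $|z|<R+1$. An element $x\in E_0$ is a pair of complex matrices $x_0,x_1$, where $x_i$ has size $\dim H'_i\times m$. Put:
\[
w_z(x)=\det(x_0x_0^\dagger)^{s_0}\det(x_1x_1^\dagger)^{s_1}\;,\qquad s_0=r+\frac{z-m}2\;,\quad s_1=r-\frac{z+m}2\;.
\]
Both determinants are positive almost everywhere on $\ER$, because $m\ge\dim H'_i$ and a nonzero minor cannot vanish identically on a real form. As $\re s_i>0$, we have $|w_z(x)|\le C(1+|x|)^C$.

Suppose that $A=A_0\oplus A_1$ is small, self-adjoint for the bilinear form, and also Hermitian. Then $U=1\otimes(1-A)^{-1/2}$ is self-adjoint for both $g$ and $(\cdot|\cdot)$. It therefore commutes with $J$ and preserves $\ER$. The substitution $x\to Ux$ has Jacobian $(\Delta_0\Delta_1)^{-m/2}$ and multiplies $w_z$ by $\Delta_0^{-s_0}\Delta_1^{-s_1}$. It follows that:
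\begin{equation}\label{eq:tilt}
\int_{\ER}dx\;w_z(x)\,e^{-\frac12|x|^2+A\cdot X(x)}=I(z)\,\Delta_0^{-r-z/2}\,\Delta_1^{-r+z/2}\;,\qquad I(z)=\int_{\ER}dx\;w_z(x)\,e^{-\frac12|x|^2}\;.
\end{equation}
The matrix of the bilinear form is real orthogonal, so the two adjoint operations commute. The Hermitian matrices are thus a real form of the space of self-adjoint block diagonal matrices. By analyticity, \eqref{eq:tilt} holds as a power series in $A_0,A_1$. Neither side involves the odd blocks of $A$.

Let $\Theta_z(\partial)$ be the differential operator in $X$, with constant coefficients, which multiplies $e^{A\cdot X}$ by $\Theta_z(A)$. Comparing \eqref{eq:ber} and \eqref{eq:tilt}, we find for every polynomial $F$:
\begin{equation}\label{eq:riesz}
I(z)\,L_z[F]=\int_{\ER}dx\;w_z(x)\,e^{-\frac12|x|^2}\;\big(\Theta_z(\partial)F\big)(X(x))\;.
\end{equation}

\smallskip\noindent\textbf{Finally--} we estimate. By stability, $V_k$ maps the unit sphere of $\ER$ to a compact subset of the open right half plane. For large $\kappa$ this set lies in a disc with center $\kappa$ and radius $\rho_k<\kappa$. Taking the other $\rho_j$ large enough, we have $|W_j(x)|\le\rho_j|x|^{2j}$ on $\ER$ for all $j$.

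Apply \eqref{eq:riesz} to $F=\hat P\prod_j\hat W_j^{\nu_j}$ with $P\in\cI_{p_0}$. Let $d$ bound the order of $\Theta_z(\partial)$. The Leibniz rule produces at most $C(p+1)^d$ terms, and in each of them at most $d$ factors are differentiated. At the point $X(x)$, an undifferentiated factor $\hat W_j$ is bounded by $\rho_j\max(1,|x|)^{2j}$, and a differentiated one by a constant times the same quantity. Thus:
\[
\big|\big(\Theta_z(\partial)F\big)(X(x))\big|\le C(p+1)^d\,\rho^\nu\,\max(1,|x|)^{2p+2p_0}\;.
\]
Integrating in polar coordinates and using \eqref{eq:Lz}, we obtain:
\[
|I(z)|\;|\ev{PW^\nu}|\le C(p+1)^C\,2^pp!\,\rho^\nu\;,\qquad|z|<R+1\;.
\]
The function $I(z)$ is holomorphic on this disc and positive for real $z$. Its zeros are isolated, so it does not vanish on some circle $|z|=R'$ with $R<R'<R+1$. This proves \eqref{eq:control} on that circle. As $\ev{PW^\nu}$ is a polynomial in $z$, the maximum principle extends the bound to $|z|\le R'$.
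\end{proof}

\begin{remark}\label{rem:pillow}
If the colors $2,\dots,D$ are orthogonal, $\ER$ is the space of real $m_1\times N_2\times\dots\times N_D$ tensors. The hypothesis of Theorem~\ref{thm:main}(ii) is then just the stability of the orthogonal models. It holds for positive pillow couplings together with arbitrary imaginary couplings for the other quartic invariants. The value of the entire function at $N_1=-N$, for $N$ positive and even, is the partition function of the fermionic $Sp(N)\otimes O(N_2)\otimes\dots\otimes O(N_D)$ model, a polynomial in $\lambda$.
\end{remark}

\subsection{Continuation in All Colors}

A single Feynman graph can have a weight which is exponential in its size, with a rate depending on $N$. According to Lemma~\ref{lem:wick}(c) and \eqref{eq:poch}, after the sum over pairings $N$ affects only a power of $p$. This is why one condition on the couplings serves for all $N$.

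\begin{prop}\label{prop:dominated}
A dominated interaction is uniformly stable, and for it every compact subset of $\CC^D$ is controlled.
\end{prop}

\begin{proof}
Uniform stability, with $\delta=\re v_0-\sum|v_B|$, follows from Lemma~\ref{lem:CS}.

Let $\|P\|_1$ be the sum of the absolute values of the coefficients of $P$ in the basis of graphs. This norm is submultiplicative. For large $\kappa$:
\[
\|W_k\|_1=|v_0-\kappa|+\sum_{B\ne Q^k}|v_B|=\kappa-\delta+O(1/\kappa)<\kappa\;.
\]
Choose positive $\rho_j\ge\|W_j\|_1$ with $\rho_k<\kappa$. Let $P\in\cI_{p_0}$ and let $|N_c|\le R$ for all $c$, with $R$ a positive integer. Lemma~\ref{lem:wick}(c) gives $|\ev{PW^\nu}|\le\|P\|_1\,\rho^\nu\,[R^D]_{p+p_0}$, and \eqref{eq:poch} turns this into \eqref{eq:control}.
\end{proof}

In particular, any polynomial interaction becomes dominated upon adding an arbitrarily small positive multiple of a higher power of $Q$.

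\begin{remark}[Tensors with symmetries]\label{rem:sym}
In \cite{KKMT} all the indices belong to one space, of superdimension $N$. The space $E$ is the image of a self-adjoint projector $\Pi$ of the Brauer algebra, with coefficients rational in $N$, and invariants may contract any two indices. Take $V_k=\kappa Q^k$ with $\kappa>0$ and arbitrary terms of lower degree. As contour, take any real form of $E_0$ on which $Q$ is positive definite.

Wick's theorem now puts $\Pi$ on each propagator. The first identity of Lemma~\ref{lem:wick}(b) holds with $M$ the supertrace of $\Pi$. A contraction of $2p$ tensors produces at most $Dp$ cycles, so its expectation is at most $C^pp!$, uniformly on compact sets of $N$ avoiding the poles of $\Pi$. Since $W_k=0$, this gives \eqref{eq:control} with large $\rho_1,\dots,\rho_{k-1}$. Appendix~\ref{ap:borel} uses nothing else. Away from the poles of $\Pi$, the Borel sum thus exists, is holomorphic in $N$, and reproduces the orthogonal and symplectic integrals.
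\end{remark}

\appendix

\section{Borel Summation}\label{ap:borel}

By linearity we assume throughout that $P\in\cI_{p_0}$, and we put $a=M/2+p_0$.

\subsection{The Tensor Integrals}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
By compactness of the unit sphere there are $\eta,\delta>0$ such that $\re(e^{\imath\phi}V_k(x))\ge\delta|x|^{2k}$ for $x\in\ER$ and $|\phi|\le\eta$. Put $V^\zeta=\sum_j\zeta^jV_j$ and:
\[
f(\zeta,\lambda)=\zeta^{a}\int[dT]\;P\;e^{-\frac\zeta2Q-\lambda V^\zeta}=\zeta^{a}\int_{\ER}dx\;h(x,\zeta,\lambda)\;e^{-\frac\zeta2|x|^2-\lambda V^\zeta(x)}\;.
\]
The second expression results from the Berezin integration, and $h$ is a polynomial. The integral converges locally uniformly, hence is holomorphic, on the domain:
\[
|\arg\zeta|<\pi/2\;,\qquad|\arg\lambda+k\arg\zeta|<\eta\;,
\]
which is convex in $(\ln\zeta,\ln\lambda)$.

For $\zeta,\lambda>0$ the substitution $T\to\sqrt\zeta\,T$, of Berezinian $\zeta^{M/2}$, shows that $f(\zeta,\lambda)=Z^H_P(\lambda)$. So $\partial_\zeta f$ vanishes at these points, and therefore on the whole domain. By convexity, $f$ depends only on $\lambda$, and it continues $Z_P^H$ to $S$.

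Let $|\lambda|\le\Lambda$ and $|\arg\lambda|\le\theta_0<k\pi/2$. Differentiate $n$ times in $\lambda$ at fixed $\zeta$, and then take $\zeta=e^{-\imath\arg\lambda/k}$. For this value $\re\zeta\ge\cos(\theta_0/k)>0$ and:
\[
\re\big(\lambda V^\zeta(x)\big)\ge|\lambda|\Big(\delta|x|^{2k}-C\sum_{j<k}|x|^{2j}\Big)\ge-C\Lambda\;.
\]
Consequently:
\[
|f^{(n)}(\lambda)|\le C^{n+1}\int_{\ER}dx\;(1+|x|)^{2kn+C}\,e^{-\frac12\cos(\theta_0/k)|x|^2}\le C^{n+1}(n!)^k\;.
\]
Lastly take $\zeta=1$ and let $\lambda\downarrow0$. Dominated convergence and Lemma~\ref{lem:wick}(a) give $f^{(n)}(\lambda)\to(-1)^n\ev{PV^n}$.
\end{proof}

\subsection{Complex Dimensions}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
As $p\le k|\nu|$, we can absorb the factor $(p+1)^C$ of \eqref{eq:control} by increasing the $\rho_j$ slightly, keeping $\rho_k<\kappa$. All constants below are uniform in $N\in\cN$.

\smallskip\noindent\textbf{First--} we regularize at $s=0$. Let $u$ be smooth on $[0,\infty)$, and rapidly decreasing together with its derivatives. For $\re y>0$, integration by parts gives:
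\begin{equation}\label{eq:parts}
\frac1{\Gamma(y)}\int_0^\infty ds\;s^{y-1}u(s)=\frac1{\Gamma(y+\ell)}\int_0^\infty ds\;s^{y+\ell-1}(-\partial_s)^\ell u(s)\;.
\end{equation}
The right hand side is holomorphic for $\re y>-\ell$. This defines the entire continuation of $\gamma$. Fix $\ell$ such that $b=a+\ell$ has real part at least $1$ on $\cN$, and define the polynomial $h$ by:
\[
(-\partial_s)^\ell e^{-s-\lambda\kappa(2s)^k}=h(s,\lambda)\,e^{-s-\lambda\kappa(2s)^k}\;.
\]

\smallskip\noindent\textbf{Second--} we sum over $\nu$ at fixed $s$. Let:
\[
\Psi(s,\lambda)=e^{-\lambda\kappa(2s)^k}\sum_\nu\frac{(-\lambda)^{|\nu|}}{\nu!}\,\frac{\ev{PW^\nu}}{\Gamma(b+p)}\,s^p\;,\qquad\rho(r)=\sum_{j=1}^k\rho_j(2r)^j\;.
\]
Since $\re b\ge1$, we have $|\Gamma(b+p)|\ge|\Gamma(b)|\,p!$. By \eqref{eq:control}, the coefficient of $\lambda^n$ in the sum over $\nu$ is at most $C\rho(r)^n/n!$, where $r=|s|$, and this remains true if the terms are replaced by their absolute values. So $\Psi$ is entire in $(s,\lambda)$ and:
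\begin{equation}\label{eq:Psi}
|\partial_\lambda^n\Psi(s,\lambda)|\le C\big(\kappa(2r)^k+\rho(r)\big)^n\exp\Big(-\kappa\re\big(\lambda(2s)^k\big)+|\lambda|\,\rho(r)\Big)\;.
\end{equation}

\smallskip\noindent\textbf{Third--} we integrate over $s$. Define $\eta\in(0,\pi/2)$ by $\kappa\cos\eta=\rho_k$, and set:
\[
f(\lambda)=\int_0^{e^{\imath\theta}\infty}ds\;s^{b-1}e^{-s}\,h(s,\lambda)\,\Psi(s,\lambda)\;,\qquad|\theta|<\pi/2\;,\quad|\arg\lambda+k\theta|<\eta\;.
\]
Under these conditions the exponent in \eqref{eq:Psi} is a polynomial in $r$ with negative leading coefficient, so the integral converges locally uniformly. For $\lambda\in S$, the allowed angles $\theta$ form an interval containing $-\arg\lambda/k$. By Cauchy's theorem they all give the same value. Hence $f$ is holomorphic on $S$.

For $\theta=-\arg\lambda/k$, the exponent in \eqref{eq:Psi} is $-|\lambda|\big(\kappa(2r)^k-\rho(r)\big)\le C|\lambda|$. For $|\lambda|\le\Lambda$ and $|\arg\lambda|\le\theta_0$ we obtain:
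\[
|f^{(n)}(\lambda)|\le C^{n+1}\int_0^\infty dr\;(1+r)^{kn+C}e^{-r\cos(\theta_0/k)}\le C^{n+1}(n!)^k\;,
\]
which is \eqref{eq:gevrey}.

For $\lambda>0$ take $\theta=0$. The majorant used for \eqref{eq:Psi} is integrable and does not depend on $N$. We may therefore integrate term by term, and the resulting series converges uniformly on $\cN$. By \eqref{eq:parts} it is the series \eqref{eq:sum}.

\smallskip\noindent\textbf{Finally--} we identify the Taylor coefficients. By \eqref{eq:Psi} and dominated convergence, the limit of $f^{(n)}(\lambda)$ as $\lambda\downarrow0$ is obtained by differentiating the integrand at $\lambda=0$, where only finitely many $\nu$ contribute. For $u(s)=(2s)^qe^{-s}$, both sides of \eqref{eq:parts} equal $[2y]_q$, first for $\re y>0$ and then by continuation. The Taylor series of $f$ is thus:
\[
\sum_\nu\sum_{i\ge0}\frac{(-\lambda)^{|\nu|+i}\,\kappa^i}{\nu!\;i!}\;\ev{PW^\nu}\;[M+2p_0+2p]_{ki}\;.
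\]
By Lemma~\ref{lem:wick}(b), the product of the last two factors is $\ev{PW^\nu Q^{ki}}$. Since $V=\kappa Q^k+\sum_jW_j$, the multinomial formula turns this series into \eqref{eq:series}.
\end{proof}

\section{Stability of Quartic Interactions}\label{ap:quartic}

Here we show that, for real quartic couplings, domination can be weakened at most by a factor depending on $D$. For a graph $B=(\pi_1,\dots,\pi_D)$ with four vertices, let $\mathcal E(B)$ be the set of pairs of colors $\{c,c'\}$ with $\pi_c\ne\pi_{c'}$. The group $\mathfrak S_4$ induces all permutations of the three pairings of four points, so $\mathcal E(B)$ determines $B$. It is empty only for $B=Q^2$.

\begin{prop}
Let $V=v_0Q^2+\sum_{B\ne Q^2}v_BB$ be quartic with real couplings, and let $\lambda>0$. Suppose that $Z_1^H(\lambda)$ converges whenever each $H_c$ is purely even or purely odd. Then:
\[
|v_B|\le2^{|\mathcal E(B)|}\,v_0\qquad\text{for all }B\ne Q^2\;.
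\]
In particular $v_0\ge c_D\sum_{B\neq Q^2}|v_B|$, with $c_D^{-1}=\sum_{B\neq Q^2}2^{|\mathcal E(B)|}$.
\end{prop}

\begin{proof}
Choose a sign $\epsilon_e$ for each pair of colors $e$. Let $U_e$ be $\CC^{2|0}$ if $\epsilon_e=1$ and $\CC^{0|2}$ if $\epsilon_e=-1$. It has superdimension $2\epsilon_e$, and we call its inverse form $\check g_e$. Put:
\[
H_c=\bigotimes_{e\ni c}U_e\;,\qquad x=\bigotimes_e(2\epsilon_e)^{-1/2}\,\check g_e\ \in\ \bigotimes_e(U_e\otimes U_e)\cong E\;.
\]
Each $H_c$ is purely even or purely odd. Its form has a unitary matrix, symmetric or antisymmetric, so a unitary change of basis brings it to $\delta$ or $\omega$. The space $E$ is purely even.

The value $B(x)$ factorizes over the pairs $e=\{c,c'\}$. By \eqref{eq:loop}, the factor is $1$ if $\pi_c=\pi_{c'}$, and $(2\epsilon_e)^{-2}(2\epsilon_e)=\epsilon_e/2$ otherwise. In the same way $Q(x)=1=|x|^2$, so $x\in\ER$ by \eqref{eq:contour}, and:
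\[
V(x)=v_0+\sum_{B\ne Q^2}v_B\,2^{-|\mathcal E(B)|}\prod_{e\in\mathcal E(B)}\epsilon_e\;.
\]
If this number were negative, the positive integrand of $Z_1^H$ would grow on an open cone and the integral would diverge. The right hand side is therefore a nonnegative function of the signs, with average $v_0$. Distinct graphs contribute distinct characters of the group of signs. Every Fourier coefficient of a nonnegative function is bounded in absolute value by its average, and the claim follows.
\end{proof}

\end{document}
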